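\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Infinitely many lump solutions of the fractional Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borluk, Bruell \& Nilsson showed that the fractional Kadomtsev--Petviashvili~I equation with dispersion of order $\alpha>\frac45$ has a lump solution. We prove that throughout this range, which is optimal, there are infinitely many lump solutions of each positive speed, distinct modulo translations. For $\frac45<\alpha<2$ their mass is unbounded: for every large $n$ there is a lump close to a sum of $3^n+1$ ground states, of which $3^n$ are arranged in nested triangles. The same holds for $\alpha>2$ if some ground state is isolated. Neither uniqueness nor nondegeneracy of ground states is assumed.
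\end{abstract}

\section{Introduction}

This paper concerns the number of fully localized traveling waves of the fractional Kadomtsev--Petviashvili~I (fKP-I) equation
\[
v_t+vv_x-\mathrm D_x^\alpha v_x-\partial_x^{-1}v_{yy}=0,\qquad (x,y)\in\R^2,
\]
where $\mathrm D_x^\alpha$ has the symbol $|\xi_1|^\alpha$. The values $\alpha=1,2,4$ give the Benjamin--Ono version of KP-I, the classical KP-I equation and the fifth order KP-I equation. For any speed $c>0$, the ansatz $v=2c\,u(c^{1/\alpha}(x-ct),c^{1/\alpha+1/2}y)$ leads to
\begin{equation}\label{eq:main}
Lu=u^2,\qquad L:=1+\mathrm D_x^\alpha+\partial_x^{-2}\partial_y^2 .
\end{equation}
The energy space $X$ consists of the real functions with $\|u\|_X^2:=\langle Lu,u\rangle_{L^2}<\infty$. A \emph{lump solution} is a nonzero solution $u\in X$ of \eqref{eq:main}, that is, a nonzero critical point of
\[
J(u)=\frac12\|u\|_X^2-\frac13\int u^3 .
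\]
A \emph{ground state} is a lump solution with the least value of $J$. All ground states have the same mass $q=\int Q^2$, by Lemma \ref{lem:poho}. We call a ground state \emph{isolated} if all ground states sufficiently close to it in $X$ are its translates.

\subsection{Main results}

Borluk, Bruell \& Nilsson \cite[Theorems 1.1 and 1.2]{BBN} proved that a lump solution exists for every $\alpha>\frac45$, and that lump solutions are smooth and decay quadratically. This extends the work of de Bouard \& Saut \cite{dBS1,dBS2} on local dispersion. For $\alpha\le\frac45$ there is no lump solution in $X\cap L^3$ \cite[Proposition 1.2]{LPS}. We strengthen the existence theorem on its entire range.

\begin{theorem}[Infinitely many lump solutions]\label{thm:inf}
For every $\alpha>\frac45$, equation \eqref{eq:main} has infinitely many lump solutions, no two of which are translates of each other.
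\end{theorem}

This is deduced from the following construction.

\begin{theorem}[Lump solutions of large mass]\label{thm:large}
Let $\frac45<\alpha<2$, or let $\alpha>2$ and suppose that some ground state is isolated. For all large $n$ there are a lump solution $U_n$, ground states $Q_{n,j}$ whose squares have their center of mass at the origin, and points $z_{n,j}\in\R^2$, $1\le j\le 3^n+1$, at mutual distances at least $\exp((5/3)^n)$, such that
\[
\Big\|U_n-\sum_jQ_{n,j}(\cdot-z_{n,j})\Big\|_X\to0,\qquad \int U_n^2=(3^n+1)q+o(1)\qquad\text{as }n\to\infty .
\]
\end{theorem}

We do not know whether the hypothesis made for $\alpha>2$ can fail. If it does, there are already infinitely many ground states modulo translations. Thus Theorem \ref{thm:inf} is unconditional, whereas for $\alpha>2$ the unboundedness of the mass is not.

\medskip
\textbf{On earlier multiplicity results:} The integrable case $\alpha=2$ of Theorem \ref{thm:inf} is classical. For every $k\ge1$ there is a smooth, quadratically decaying solution $6\partial_x^2\log\tau_k$, where $\tau_k$ is a polynomial with leading term $(x^2+y^2)^{k(k+1)/2}$; see \cite{PS,GaPS} and \cite[Section 2]{LWY1}. Liu, Wei \& Yang proved that all lump solutions of KP-I are rational \cite{LWY1}, and that an explicit family with $k=2$ is nondegenerate \cite{LWY2}. Nondegenerate lumps persist under small changes of the equation. This is pointed out in \cite{LWY2} for nearly quadratic nonlinearities, and it is carried out by Ehrnstr\"om \& Groves \cite{EG} for small waves of the full-dispersion KP equation. In such arguments the allowed size of the perturbation depends on the lump. We know of no earlier proof of Theorem \ref{thm:inf} for any $\alpha\ne2$.

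\medskip
\textbf{On the proof:} Distant ground states at points $z_j\in\C$ interact, to leading order, through the real part of
\begin{equation}\label{eq:F}
F(\bz)=\sum_{i<j}(z_i-z_j)^{-2}.
\end{equation}
For KP-I this description goes back to Gorshkov, Pelinovsky \& Stepanyants \cite{GoPS}; see also \cite{LWY2}. The critical points of $F$ form the locus of Airault, McKean \& Moser \cite{AMM}, whose simplest nontrivial member is the equilateral triangle. They are degenerate, since $F$ is homogeneous. For $\alpha\neq2$ we find a next order force which prevents a single large triangle from being in equilibrium.

We balance this force by the field of two similar triangles, placed much farther away. The resulting triangle of triangles is balanced in the same way, and so on for $n$ generations. One additional ground state balances the outermost triangle. The linearization of the leading order system has an inverse of size $O(n(5/3)^n)$, while the error is $O(3^{-n})$. The argument closes because $(5/3)^2<3$.

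Gluing by Lyapunov--Schmidt reduction is a standard method; see \cite{AMPW} for large balanced configurations in an autonomous elliptic problem. The idea of replacing nondegeneracy by analyticity and topology appears in \cite{BS}. Here we use the \L ojasiewicz inequalities and Wa\.zewski's retraction argument \cite{Conley}.

\subsection{Notation and organization of the paper}

We identify $(x,y)$ with $z=x+\ii y$ and put $\langle z\rangle=1+|z|$ and $\omega=e^{2\pi\ii/3}$. Throughout, $\alpha>\frac45$ and
\[
\beta:=\min\{2+\alpha,4\},\qquad \gamma:=\tfrac52-\tfrac2\alpha>0 .
\]
Constants in $\lesssim$, $\eqsim$ and $O(\cdot)$ never depend on $n$. The letter $K$ denotes both $L^{-1}$ and its convolution kernel. Let $Y_a$ be the space of $C^1$ functions with finite norm $\sup\,(\langle z\rangle^a|f|+\langle z\rangle^{a+1}|\nabla f|)$. We write $Y=Y_{2+\e}$, with a small $\e>0$ to be fixed in Section \ref{sec:red}.

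Section \ref{sec:int} reduces \eqref{eq:main} to finite dimensions and computes the forces between ground states. In Section \ref{sec:ex} we construct an equilibrium and prove both theorems. Two computations are deferred to the appendix.

\section{Interaction of ground states}\label{sec:int}

\subsection{Preliminary results}

We need the kernel beyond its leading term. For local dispersion, the leading term was studied by Gravejat \cite{Gr}.

\begin{lemma}\label{lem:K}
There is $p_0>\frac32$ such that $K\in L^p$ for $1<p\le p_0$. The kernel is even and locally Lipschitz away from the origin. Writing $|y|-\ii x=re^{-\ii\psi}$ with $|\psi|\le\frac\pi2$, we have $K=K_0+K_1+K_2$, where
\[
K_0=-\frac1{2\pi}\re z^{-2},\qquad
K_1=-\frac{\Gamma(\alpha+2)}{8\pi r^{\alpha+2}}\big[(\alpha+4)\cos(\alpha+2)\psi+(\alpha+2)\cos(\alpha+4)\psi\big],
\]
and $|K_2|+r|\nabla K_2|\lesssim r^{-2-2\alpha}$. Moreover, $\nabla K_1$ is locally Lipschitz away from the origin.
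\end{lemma}

\begin{proof}
Put $a_s=(1+s\xi^\alpha)^{1/2}$ for $0\le s\le1$. Inverting the Fourier transform first in $\xi_2$ shows that $K$ is the value at $s=1$ of
\[
\frac1{2\pi}\re\int_0^\infty\frac{\xi}{a_s}\,e^{\ii|x|\xi-|y|\xi a_s}\,\mathrm d\xi .
\]
We turn the path into a ray with a small positive argument; this is justified by inserting $e^{-\eta\xi}$ and letting $\eta\downarrow0$. On the ray $|a_s|\ge1$, and the exponential is bounded by $\exp(-c|\xi|(|x|+|y||a_s|))$. Minkowski's inequality gives
\[
\|K\|_{L^p}\lesssim\int_0^\infty t^{1-2/p}(1+t^\alpha)^{-(1+1/p)/2}\,\mathrm dt,
\]
which proves the first claim since $\alpha>\frac45$. Now expand in $s$ at $0$. The terms of order zero and one are Gamma integrals, equal to $K_0$ and $K_1$. The second $s$-derivative of the integrand is $O(|\xi|^{1+2\alpha}e^{-c'|\xi|r})$, and a derivative in $x$ or $y$ adds a factor $|\xi|$. This bounds $K_2$. Finally, $K_1$ is even in $y$ and $\partial_\psi K_1=0$ at $\psi=\pm\frac\pi2$, which gives the last claim.
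\end{proof}

\begin{lemma}\label{lem:Y}
\begin{itemize}
\item[(i)] We have $K*Y\subset Y_2$, $Y_2*Y\subset Y_2$ and $Y_4*Y_4\subset Y_4$, with the corresponding bounds.
\item[(ii)] If $u,v\in Y_2$ and $R=|a-b|\ge1$, then $u(\cdot-a)v(\cdot-b)=f_a(\cdot-a)+f_b(\cdot-b)$ with $\|f_a\|_Y+\|f_b\|_Y\lesssim R^{-2+\e}\|u\|_{Y_2}\|v\|_{Y_2}$.
\item[(iii)] If $\|\varrho\|_{Y_4}\le1$ and $|z|=R\ge2$, then
\[
\nabla (K*\varrho)(z)=\nabla(K_0+K_1)(z)\int\varrho-\nabla^2K_0(z)\int w\varrho(w)\,\mathrm dw+O(R^{-5+\e}+R^{-4-\alpha}+R^{-3-2\alpha}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi_R=\chi_1(\cdot/R)$ be a smooth cutoff, equal to $1$ on $|w|\le R/4$ and supported in $|w|\le R/2$. For (i) at a point with $|z|=R$, split the first factor with $\chi_R$. Let the derivative fall on the second factor in the inner part and on the first factor in the outer part. For (ii), split the product with $\chi_R(\cdot-a)$. For (iii), the function $(1-\chi_R)\varrho$ has norm $O(R^{-2+\e})$ in $Y$ and is covered by (i). In $\int\nabla K(z-w)\chi_R\varrho\,\mathrm dw$, expand $\nabla K_0$ to first order and $\nabla K_1$ to order zero in $w$.
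\end{proof}

Let $\Lambda u=u+\frac1\alpha xu_x+(\frac1\alpha+\frac12)yu_y$.

\begin{lemma}\label{lem:poho}
If $u=Kf$ with $f\in Y$, then
\[
\int u^2=2\gamma J(u)-2\int(f-u^2)\Lambda u,\qquad 2\int u\Lambda u=(\gamma-1)\int u^2 .
\]
\end{lemma}

\begin{proof}
The scaling $u_c=cu(c^{1/\alpha}x,c^{1/\alpha+1/2}y)$ multiplies $\int u^2$ by $c^{\gamma-1}$ and all other terms of $J$ by $c^\gamma$. Differentiate at $c=1$. This is allowed because $(u_c-u)/(c-1)\to\Lambda u$ and $Lu_c=cf_c+(1-c)u_c\to f$ in $L^2$.
\end{proof}

Apart from the gradient bound, the next lemma is essentially in \cite{BBN}. We include a short proof, with a decay argument in the manner of \cite{BL}.

\begin{lemma}\label{lem:gs}
Every lump solution lies in $H^\infty\cap Y_2$. Ground states exist and are exactly the minimizers of $J$ on $\{u\neq0:\|u\|_X^2=\int u^3\}$. Every sequence of ground states has a subsequence which converges in $X$ after translations.
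\end{lemma}

\begin{proof}
By Young's inequality $K$ maps $L^{3/2}$ to $L^3$, and hence $X\subset L^3$. If $u=K*u^2\in X$, finitely many applications of Young's inequality and Lemma \ref{lem:K} give $u\in L^\infty$. The symbol of $L$ grows at least like a positive power of $|\xi|$, and $H^s\cap L^\infty$ is an algebra, so $u\in H^\infty$. For $w=\min\{\langle z\rangle^2,M\}$ we have
\[
w|u|\lesssim(\langle\cdot\rangle^2|K|)*u^2+|K|*(wu^2)\le C_R+\|K\|_{L^{3/2}}\|u\|_{L^3(|z|>R)}\|wu\|_\infty .
\]
Taking $R$ large and then $M\to\infty$ gives $|u|\lesssim\langle z\rangle^{-2}$. Therefore $\nabla u=K*\nabla(u^2)=O(|z|^{-2}\log|z|)$, so $u^2\in Y$ and $u\in Y_2$.

Applying $X\subset L^3$ to $u_c$ with $c=\|u\|_{L^2}^2/\|u\|_X^2$ gives $\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^\gamma\|u\|_X^{3-\gamma}$. Let $P_R$ be the Fourier projection onto the bounded set where the symbol of $L$ is at most $R$. Then $\|1-P_R\|_{X\to L^3}\to0$, and in particular $X\subset L^3_{\rm loc}$ is compact. Let $\|u_j\|_X=1$ and $\int u_j^3\to S:=\sup_{\|u\|_X=1}\int u^3$. For a large fixed $R$ the norms $\|P_Ru_j\|_{L^3}$, and hence $\|P_Ru_j\|_\infty$, stay away from zero. After translations a subsequence therefore has a weak limit $u\ne0$. Expanding $u_j=u+(u_j-u)$ yields
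\[
S\le S\|u\|_X^3+S(1-\|u\|_X^2)^{3/2}.
\]
Thus $\|u\|_X=1$ and the convergence is strong. On the set in the statement, $J=\frac16\|u\|_X^2\ge(6S^2)^{-1}$. Equality holds exactly for the multiples of maximizers in this set, and these solve \eqref{eq:main}.
\end{proof}

Let $d$ be the value of $J$ at the ground states, so that $q=2\gamma d$. We call $u$ \emph{centered} if $\int zu^2=0$. From now on we work under the assumptions of Theorem \ref{thm:large}. For $\alpha<2$ let $\mathcal Q$ be the set of all centered ground states. For $\alpha>2$ let $\mathcal Q=\{Q\}$, where $Q$ is centered and isolated.

\begin{proposition}\label{prop:one}
The set $\mathcal Q$ is compact in $X$. There is $\varphi\in C_c^\infty(\R^2,\R^m)$ such that, with $\Pi u=\int u\varphi$, the following holds on a neighborhood $U$ of $\Pi\mathcal Q$ in $\R^m$.
\begin{itemize}
\item[(i)] The system
\begin{equation}\label{eq:one}
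f=(Kf)^2+\lambda\cdot\varphi,\qquad \Pi Kf=t
\end{equation}
has a solution $(f_t,\lambda_t)\in Y\times\R^m$, analytic in $t\in U$, at which its linearization is invertible. The functions $Q_t=Kf_t$ and $e(t)=J(Q_t)$ satisfy $\nabla e=\lambda_t$ and $Q_{\Pi Q}=Q$ for $Q\in\mathcal Q$.
\item[(ii)] The set $\Sigma=\{t\in U: \int zQ_t^2=0,\ t\cdot\nabla e(t)=0\}$ is an analytic manifold. For $\tau\in\Sigma$ we have $e''(\tau)[\tau,\tau]<0$ and
\begin{equation}\label{eq:span}
\R^m=T_\tau\Sigma\oplus\operatorname{span}\{\tau,\Pi\partial_xQ_\tau,\Pi\partial_yQ_\tau\}.
\end{equation}
\item[(iii)] On $\Sigma$ we have $e\ge d$, with equality exactly on $\Pi\mathcal Q$.
\end{itemize}
\end{proposition}

\begin{proof}
First let $\mathcal C\subset X$ be any compact set of ground states. The forms $v\mapsto\int Qv^2$ are weakly continuous on bounded sets, uniformly in $Q\in\mathcal C$. Take for $\varphi$ sufficiently many members of a linearly independent sequence in $C_c^\infty$ with dense span in $L^2$. Then
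\begin{equation}\label{eq:coer}
\int uv^2\le\tfrac13\|v\|_X^2\qquad\text{for $v\in\ker\Pi$ and $u$ close to $\mathcal C$ in $X$.}
\end{equation}
If $u,\tilde u\in X$ are close to $\mathcal C$ and $Lu,L\tilde u$ solve \eqref{eq:one} with the same $t$, then $v=u-\tilde u$ satisfies $\|v\|_X^2=\int(u+\tilde u)v^2$, so $v=0$. In the same way, the linearization at $Q\in\mathcal C$ is injective. The map $f\mapsto QKf$ is compact on $Y$, since it is bounded into $Y_4$ and the functions $K*\nabla f$, $\|f\|_Y\le1$, are equicontinuous. Hence the linearization is invertible. The implicit function theorem and uniqueness give (i) for $\mathcal C$, and every ground state $Q$ near $\mathcal C$ equals $Q_{\Pi Q}$.

Applied to a convergent sequence of ground states together with its limit, this shows that convergence in $X$ implies convergence in $Y_2$, and so convergence of the centers. By Lemma \ref{lem:gs}, $\mathcal Q$ is compact. We now take $\mathcal C=\mathcal Q$.

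Let $\tau=\Pi Q$ with $Q\in\mathcal Q$. By \eqref{eq:coer}, $J$ is locally convex along $\ker\Pi$. Hence $e(r\tau)\le J(rQ)$ for $r$ near $1$, with equality at $r=1$, and so $e''(\tau)[\tau,\tau]\le-\|Q\|_X^2$. Along $t=\Pi Q(\cdot-a)$ the two functions defining $\Sigma$ equal $qa$ and $0$. Their joint differential is therefore invertible on the span in \eqref{eq:span}, and (ii) follows for small $U$. Finally, $t\cdot\nabla e(t)=\|Q_t\|_X^2-\int Q_t^3$, so (iii) follows from Lemma \ref{lem:gs} and the definition of $\mathcal Q$.
\end{proof}

The \L ojasiewicz inequalities for analytic functions \cite[Section 6]{BM} provide $\vartheta>0$ such that, near $\Pi\mathcal Q$,
\begin{equation}\label{eq:loj}
|e(t)-d|\lesssim|\nabla e(t)|^{1+\vartheta},\qquad \dist(\tau,\Pi\mathcal Q)\lesssim(e(\tau)-d)^\vartheta\quad(\tau\in\Sigma).
\end{equation}
By the uniqueness just proved, $\vartheta$ does not depend on $\e$.

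After shrinking $U$, choose a regular value $d'>d$ of $e|_\Sigma$ close to $d$. Then $\Sigma_0=\{\tau\in\Sigma:e(\tau)\le d'\}$ is a compact manifold, possibly with boundary. For a small $r_0>0$ we use the parameters $t=r\tau$ with
\[
(r,\tau)\in\mathcal B:=[1-r_0,1+r_0]\times\Sigma_0 .
\]
On $\mathcal B$ we have
\begin{equation}\label{eq:faces}
(1-r)\,\partial_re(r\tau)\eqsim(1-r)^2,\qquad\text{and $\nabla_\tau [e(r\tau)]$ points strictly outwards on $\partial\Sigma_0$.}
\end{equation}

\subsection{Reduction to finite dimensions}\label{sec:red}

Let $N=3^n+1$, and let $\ell=\ell_n$ be such that $N=\ell^{o(1)}$ as $n\to\infty$.

\begin{definition}
A configuration $\bz\in\C^N$ is \emph{admissible} if all its points but one are grouped into \emph{small triangles}
\[
\{Z+\zeta(\omega^j+\eta\omega^{-j}):j=0,\pm1\},\qquad|\zeta|=\ell^{1+o(1)},\quad|\eta|\le\ell^{-1/3},
\]
and any two points which are not in the same small triangle have distance at least $\ell^{(3+\beta)/5-o(1)}$. A velocity $\dot\bz$ is \emph{admissible} if $|\dot z_i-\dot z_j|\lesssim|z_i-z_j|$ for all $i,j$. A dot denotes the derivative along $\dot\bz$.
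\end{definition}

We write $O(\ell^{-a+})$ for $O(\ell^{-a+C\e})$ with an absolute constant $C$. This absorbs fixed powers of $N$. The letter $\delta$ denotes a positive number which may decrease finitely many times and depends only on $\alpha$ and $\vartheta$. We fix $\e$ small compared with its final value.

\begin{lemma}\label{lem:multi}
Let $n$ be large, $\bz$ admissible and $t_i=r_i\tau_i$ with $(r_i,\tau_i)\in\mathcal B$. There are $u\in K(Y)$ and $\lambda_i\in\R^m$, depending smoothly on $(\bz,t_1,\dots,t_N)$ in a neighborhood of these parameters, such that
\begin{equation}\label{eq:multi}
Lu=u^2+\sum_i\lambda_i\cdot\varphi(\cdot-z_i),\qquad\Pi u(\cdot+z_i)=t_i .
\end{equation}
Moreover, $Lu=\sum f_i(\cdot-z_i)$ with $\|f_i-f_{t_i}\|_Y+|\lambda_i-\lambda_{t_i}|=O(\ell^{-2+})$.
\end{lemma}

\begin{proof}
Equip $Y$ with the equivalent norm
\[
\|f\|_\bz=\inf\Big\{\max_i\|f_i\|_Y:f=\sum f_i(\cdot-z_i)\Big\},
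\]
and $(\R^m)^N$ with the maximum norm. By Lemma \ref{lem:Y}, $\|Kf\cdot K\tilde f\|_\bz\lesssim\|f\|_\bz\|\tilde f\|_\bz$, and products of terms with different centers gain a factor $O(\ell^{-2+})$. Hence $Lu=\sum f_{t_i}(\cdot-z_i)$, $\lambda_i=\lambda_{t_i}$ solves \eqref{eq:multi} up to $O(\ell^{-2+})$.

To invert the linearization there, decompose the data according to the centers, apply Proposition \ref{prop:one}(i) at each center, and add the results. The relative error is $O(\ell^{-2+})$, so iteration gives a solution with a bound independent of $n$. The linearization is a compact perturbation of the identity, so it is also injective. The contraction principle and the implicit function theorem finish the proof.
\end{proof}

Put $\mathcal J=J(u)$. Differentiating the constraints in \eqref{eq:multi} gives
\begin{equation}\label{eq:dJ}
\partial_{t_i}\mathcal J=\lambda_i,\qquad\partial_{z_i}\mathcal J=-\lambda_i\cdot\Pi\nabla u(\cdot+z_i).
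\end{equation}
We write $\nabla_{\mathcal B}\mathcal J$ for the gradient with respect to all $(r_i,\tau_i)$.

The energy of a small triangle is described by an even, $\frac\pi3$-periodic function $g$. For $\alpha<2$ put $\nu=\beta+2$, $C_s=(s\sin\frac{\pi s}6)^{-1}$ and
\begin{equation}\label{eq:g1}
g(\theta)=\frac{\Gamma(\beta)\beta\nu\sin\frac{\pi\alpha}2}{4\cdot3^{\beta/2}}\,(C_\nu\cos\nu\theta-C_\beta\cos\beta\theta),\qquad|\theta|\le\tfrac\pi6 .
\end{equation}
Since $g'(\pm\frac\pi6)=0$, the periodic extension is $C^{2,1}$. For $\alpha>2$ put
\begin{equation}\label{eq:g2}
g(\theta)=\frac q{12\pi}\Big(1-\frac2\alpha-\cos6\theta\Big).
\end{equation}

\begin{proposition}[Forces]\label{prop:force}
There is a translation invariant, locally $C^{1,1}$ function $W$ of three distinct points, homogeneous of degree $-\beta$, with $W(\zeta,\zeta\omega,\zeta\bar\omega)=|\zeta|^{-\beta}g(\arg\zeta)$, such that the following holds. If $\bz$ and $\dot\bz$ are admissible and $\nabla_{\mathcal B}\mathcal J=0$, then
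\[
\dot{\mathcal J}=\frac{q^2}{2\pi}\Big(\re\dot F+\sum_{\text{\rm small triangles}}\dot W\Big)+O(\ell^{-\beta-\delta}).
\]
Furthermore, $|\lambda_i|\lesssim|\partial_{z_i}\mathcal J|$, $\dist(t_i,\Pi\mathcal Q)\lesssim\ell^{-\delta}$ and $\mathcal J=Nd+O(\ell^{-2+})$.
\end{proposition}

\begin{proof}
\emph{Step 1: Frozen profiles.} By assumption $\lambda_i$ is orthogonal to $\tau_i$ and $T_{\tau_i}\Sigma$. So \eqref{eq:span} and \eqref{eq:dJ} give $|\lambda_i|\lesssim|\partial_{z_i}\mathcal J|$.

Put $u_i=Kf_i$ and $E_i=f_i-u_i^2$. Consider $\mathcal E(\bz)=J(\sum u_i(\cdot-z_i))$ with the profiles $u_i$ held fixed. With each function translated to its center,
\begin{equation}\label{eq:E}
\mathcal E=\sum_iJ(u_i)+\sum_{i<j}\big(\langle E_i,KE_j\rangle-\langle u_i^2,Ku_j^2\rangle\big)-2\sum_{i<j<k}\int u_iu_ju_k .
\end{equation}
For any velocity, \eqref{eq:multi} and \eqref{eq:dJ} give
\begin{equation}\label{eq:diff}
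\dot{\mathcal J}-\dot{\mathcal E}=\sum_{i\ne j}\lambda_i\cdot\Pi\big[(\dot z_j-\dot z_i)\cdot\nabla u_j(\cdot+z_i-z_j)\big].
\end{equation}
Lemma \ref{lem:Y}(i),(ii) shows that $\partial_{z_i}\mathcal E=O(\ell^{-3+})$. Hence $\partial_{z_i}\mathcal J$ and $\lambda_i$ are $O(\ell^{-3+})$, and \eqref{eq:diff} is $O(\ell^{-5+})$ for admissible velocities.

By Lemma \ref{lem:multi}, $\nabla e(t_i)=O(\ell^{-2+})$, and then $r_i-1=O(\ell^{-2+})$ by \eqref{eq:faces}. Also $J(u_i)=e(t_i)+O(\ell^{-4+})$. Now \eqref{eq:loj} gives
\begin{equation}\label{eq:close}
\dist(t_i,\Pi\mathcal Q)\lesssim\ell^{-\delta},\qquad J(u_i)=d+O(\ell^{-2-\delta}).
\end{equation}
Write $q_i=\int u_i^2$. Using Lemma \ref{lem:poho} and the fact that $Q_{\tau_i}$ is centered, we obtain
\begin{equation}\label{eq:mom}
\|E_i\|_Y+|q_i-q|+\Big|\int zu_i^2\Big|=O(\ell^{-2+}).
\end{equation}
The claim on the value of $\mathcal J$ follows from \eqref{eq:E}. The terms $\langle E_i,KE_j\rangle$ contribute $O(\ell^{-6+})$ to $\dot{\mathcal E}$.

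\emph{Step 2: Distant terms.} The other pair term is $-(K*\varrho)(z_i-z_j)$, where $\varrho=u_j^2*u_i^2(-\cdot)$ is bounded in $Y_4$, has integral $q_iq_j$, and has first moment $O(\ell^{-2+})$. By Lemma \ref{lem:Y}(iii), a pair at distance $R$ contributes
\[
-q^2\dot K_0(z_i-z_j)+O(\ell^{-2+}R^{-2}+R^{-\beta+\e}).
\]
The main terms, summed over all pairs, give $\frac{q^2}{2\pi}\re\dot F$.

In a triple, let $r=|z_i-z_j|$ be the least distance and $R$ the largest. Splitting $u_iu_j$ by Lemma \ref{lem:Y}(ii) bounds the $z_k$-derivative of $\int u_iu_ju_k$ by $O(r^{-2+\e}R^{-3})$. Splitting $u_ju_k$ bounds its $z_i$-derivative by $O(R^{-2+\e}r^{-3})$. By translation invariance we may assume $\dot z_j=0$, so the triple contributes $O((rR)^{-2+\e})$.

Since $\frac{3+\beta}5>1$ and $2+\frac{2(3+\beta)}5>\beta$, all these errors are $O(\ell^{-\beta-\delta})$, unless the pair or triple lies within one small triangle.

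\emph{Step 3: Small triangles for $\alpha<2$.} The triple contributes $O(\ell^{-4+})$. By Lemma \ref{lem:Y}(iii) and \eqref{eq:mom}, each pair contributes $-q^2(\dot K_0+\dot K_1)+O(\ell^{-\beta-\delta})$. Thus $W=-2\pi\sum_{i<j}K_1(z_i-z_j)$. For the equilateral triangle with $\theta=\arg\zeta\in[-\frac\pi6,\frac\pi6]$, the sides have length $\sqrt3|\zeta|$ and make the angles $\theta$, $\theta\pm\frac\pi3$ with the $y$-axis. The identity $1+2\cos\frac{\pi s}3=\sin\frac{\pi s}2/\sin\frac{\pi s}6$ gives \eqref{eq:g1}.

\emph{Step 4: Small triangles for $\alpha>2$.} Here the change of mass matters. Let $b_i=q\sum_jK_0(z_i-z_j)$, summed over the two other vertices. By \eqref{eq:close}, $\|u_j-Q\|_{Y_2}\lesssim\ell^{-\delta}$, and $Q=qK_0+O(|z|^{-3})$ by Lemma \ref{lem:Y}(iii). Hence \eqref{eq:multi} and \eqref{eq:mom} give
\[
E_i=2b_iu_i+O(\ell^{-2-\delta})\qquad\text{on }|z|\le\ell^{1/2}.
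\]
On this disc $\int|\Lambda u_i|\lesssim\log\ell$, and outside it $\int|E_i\Lambda u_i|=O(\ell^{-3+})$. Lemma \ref{lem:poho} and \eqref{eq:close} yield
\[
q_i=q-2(\gamma-1)qb_i+O(\ell^{-2-\delta}).
\]
Let $\varrho_0=Q^2*Q^2(-\cdot)$. Then $\|\varrho-\varrho_0\|_{Y_4}\lesssim\ell^{-\delta}$. By Lemma \ref{lem:Y}(iii), the differences $\varrho-\varrho_0$ of the three pairs contribute
\[
-\sum_{i<j}(q_iq_j-q^2)\dot K_0(z_i-z_j)+O(\ell^{-4-\delta})=2(\gamma-1)q\sum_ib_i\dot b_i+O(\ell^{-4-\delta}).
\]
In the triple term we may replace every $u_i$ by $Q$, by the trilinear bound of Step 2. Lemma \ref{lem:A1} now gives the assertion with
\[
\frac{q^2}{2\pi}W=(\gamma-1)q\sum_ib_i^2-\sum_{i<j}\Big(2q^3\Psi(z_i-z_j)+\re\frac{c}{(z_i-z_j)^4}\Big)-2q^3\Upsilon .
\]
At $z_j=\zeta\omega^j$ we have $b_j=-\frac q{6\pi}\re z_j^{-2}$, and the angular modes of order $2$ and $4$ cancel in the sum over the sides. The three terms are then $\frac{q^3}{24\pi^2|\zeta|^4}$ times
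\[
\gamma-1,\qquad-1-2\cos6\theta,\qquad\tfrac12+\cos6\theta,
\]
respectively. Their sum gives \eqref{eq:g2}.
\end{proof}

\begin{remark}
At $\alpha=2$ the effects in Steps 3 and 4 have the same order. Formula \eqref{eq:g1} tends to $2\cos6\theta$, while \eqref{eq:g2} with the mass $q=24\pi$ of the explicit lump gives $-2\cos6\theta$. This cancellation agrees with the existence of arbitrarily large three-lump triangles for KP-I \cite{GoPS,LWY2}. It also explains why $\alpha=2$ is excluded in Theorem \ref{thm:large}.
\end{remark}

\section{Existence of multi-lump solutions}\label{sec:ex}

Let $h$ be an even, $\frac\pi3$-periodic $C^{2,1}$ function such that, for some $\theta_1\in(0,\frac\pi6)$,
\begin{equation}\label{eq:H}
h>0\ \text{ and }\ h''<-2\beta h\ \text{ on }I:=[-\theta_1,\theta_1],\qquad\beta h(\theta_1)+h'(\theta_1)\tan3\theta_1<0 .
\end{equation}
By Lemma \ref{lem:A2}, one of the functions $\pm g$, $\pm g(\cdot+\frac\pi2)$ has these properties. We also fix a sign $\varsigma=\pm1$.

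\subsection{Nested triangles}

Consider the tree of words of length at most $n$ in the letters $0,\pm1$. A word of length $n-k$ has \emph{level} $k$. Words of level $0$ are \emph{leaves}, and the others are \emph{nodes}. The root is $o$, and $v'$ is the parent of $v$. To each node we attach complex numbers $\zeta_v=e^{\sigma_v}$, where $\sigma_v=s_v+\ii\theta_v$, and $\eta_v$. Put
\[
Z_o=0,\qquad Z_{vj}=Z_v+\zeta_v(\omega^j+\eta_v\omega^{-j}).
\]
Thus $Z_v$ is the centroid of the points attached to the leaves below $v$. Our configuration consists of the $3^n$ points attached to the leaves and of one \emph{satellite} $\zeta_o(p+\xi_*)$, with $\xi_*$ small. These parameters are local coordinates on $\C^N$ modulo translations.

To define $p$, let
\[
P(z)=\sum_j(z-\omega^j)^{-2}=\frac{3z(z^3+2)}{(z^3-1)^2},\qquad P'(z)=-\frac{6(z^6+7z^3+1)}{(z^3-1)^3}.
\]
The two real numbers with $z^3=\frac12(-7\pm3\sqrt5)$ are nondegenerate critical points, and $P$ has opposite signs at them. Let $p$ be the one with $\varsigma P(p)<0$.

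We look for a critical point of
\[
\mathcal H=\varsigma\re F+\sum_{v\text{ of level }1}e^{-\beta s_v}h(\theta_v).
\]
As Lemma \ref{lem:exp} will show, the leading order equations for $\sigma$ are
\begin{equation}\label{eq:model}
\mathcal M_v(\sigma):=1-\frac{S_v}{3T_v}=0\qquad\text{for all nodes }v.
\end{equation}
Here, for a node $v\ne o$ of level $k$ with last letter $j$, and for the root,
\[
T_v=4\varsigma\,9^{k-1}\omega^j\zeta_v^3\zeta_{v'}^{-5},\qquad T_o=-2\varsigma\,3^{n-2}P(p)\zeta_o^{-2},
\]
while
\[
S_v=e^{-\beta s_v}(\beta h+\ii h')(\theta_v)\ \text{ on level }1,\qquad S_v=5\sum_{w'=v}T_w\ \text{ on higher levels}.
\]
We write $\phi_v=\arg T_v$. Let $\Phi(x)=\frac{5x}{3+x}$, $\beta_1=\beta$ and $\beta_{k+1}=\Phi(\beta_k)$. Since $\frac12-\frac1{\Phi(x)}=\frac35(\frac12-\frac1x)$, the iterates of $\Phi$ satisfy
\begin{equation}\label{eq:iter}
\Phi^k(x)-2\eqsim(3/5)^k\qquad\text{for fixed }x>2 .
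\end{equation}

\begin{lemma}\label{lem:model}
For $n\ge2$, system \eqref{eq:model} has a solution $\sigma^0$ with $\theta_v\in I+\frac\pi3\Z$ on level $1$, and with $\re T_v>0$, $|\tan\phi_v|\lesssim1$ and $|T_v|\eqsim|T_{v'}|$.
\end{lemma}

\begin{proof}
Angles are taken modulo $2\pi$. Call $v$ \emph{axial} if all its letters are $0$; this includes the root. Let $\Theta_v=\{0,\pi\}$ for axial nodes. For other nodes let $\Theta_v=I+\frac\pi3\Z$ on level $1$ and $\Theta_v=\R$ on higher levels.

We define positive continuous functions $h_v$ on $\Theta_v$ recursively. On level $1$ put $h_v=h$. On level $k+1$ put $h_v=\sum_{w'=v}m_w$, where
\begin{equation}\label{eq:max}
m_w(\theta_v)=c_k\max_{\theta_w\in\Theta_w}\big[(\cos\phi_w)_+^{\beta_k}\,h_w(\theta_w)^3\big]^{1/(3+\beta_k)}.
\end{equation}
The constant $c_k>0$ is chosen so that, for a maximizing $\theta_w$,
\begin{equation}\label{eq:min}
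\min_{s_w\in\R}\big(\re T_w+e^{-\beta_ks_w}h_w(\theta_w)\big)=e^{-\beta_{k+1}s_v}m_w(\theta_v).
\end{equation}
In \eqref{eq:max} one can achieve $\cos\phi_w\ge\sin3\theta_1$ on level $1$, and $\cos\phi_w=1$ on higher levels. So the largest ratio between two values of the functions $m_w$ of one level is bounded on level $1$ and does not increase with the level.

Set $\theta_o=0$, so that $T_o>0$. Since $\beta_n>2$, there is $s_o$ with $3T_o=\beta_ne^{-\beta_ns_o}h_o(0)$. Going down the tree, choose $\theta_w$ and $s_w$ optimal in \eqref{eq:max} and \eqref{eq:min}. As $h$ is even, we can do this so that negating all letters conjugates $\zeta_w$. The stationarity in \eqref{eq:min} gives, on each level $k$,
\[
3\re T_v=\beta_ke^{-\beta_ks_v}h_v(\theta_v)=\re S_v .
\]
It also gives $\varpi_w:=5\re T_w/\re S_v=m_w/h_v\eqsim1$ when $w'=v$. It remains to prove that $\phi_v=\arg S_v$. At axial nodes both vanish, by symmetry.

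Let $v$ be a nonaxial node of level $1$, and take $|\phi_v|<\frac\pi2$. Suppose that $\theta_v$ is the right endpoint of an interval of $\Theta_v$. The one-sided derivative in \eqref{eq:max} and \eqref{eq:H} give $\tan\phi_v\le h'(\theta_1)/(\beta h(\theta_1))<-\cot3\theta_1$. Then $2\phi_v-6\theta_1\in(-2\pi,-\pi)$, and so
\[
\cos^2(\phi_v-6\theta_1)-\cos^2\phi_v=\sin6\theta_1\,\sin(2\phi_v-6\theta_1)>0 .
\]
Thus $\theta_v-2\theta_1$ or $\theta_v-2\theta_1+\frac\pi3$ gives a larger value, a contradiction. Left endpoints are excluded in the same way. At an interior maximum, $\tan\phi_v=h'/(\beta h)$, as required.

Let $v$ be nonaxial of level $k\ge2$. Freezing the angles of its children in \eqref{eq:max} gives a smooth function which touches $h_v$ from below at $\theta_v$. Its logarithmic derivative there is $\beta_k\sum\varpi_w\tan\phi_w$. The maximality of $\theta_v$ now yields $\tan\phi_v=\sum\varpi_w\tan\phi_w$, that is, $\phi_v=\arg S_v$.

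The last identity bounds all $|\tan\phi_v|$ by $\max_I|h'|/(\beta h)$. Together with $\varpi_w\eqsim1$, this gives $|T_w|\eqsim|T_{w'}|$.
\end{proof}

\begin{lemma}\label{lem:lin}
In the maximum norm, $\|D\mathcal M(\sigma^0)^{-1}\|\lesssim n(5/3)^n$.
\end{lemma}

\begin{proof}
The equation $D\mathcal M(\sigma^0)x=y$ reads $\dot T_v/T_v-\dot S_v/S_v=y_v$, where $\dot\sigma=x$. Assume $\|y\|_\infty\le1$, and put $a_v=\re T_v/T_v=(1+\ii\tan\phi_v)^{-1}$. We claim that on level $k$
\begin{equation}\label{eq:claim}
\dot S_v/S_v=-B_vx_v+R_v,\qquad B_vx:=\beta_kx+\ii(b_v-\beta_k)a_v\im x,
\end{equation}
where $|R_v|\lesssim1$ and $b_v\ge\Phi^{k-1}(b_*)$, with $b_*:=\min_I(-h''/(\beta h))>2$. On level $1$, differentiation gives \eqref{eq:claim} with $b_v=-h''/(\beta h)$ and $R_v=0$.

Suppose that \eqref{eq:claim} holds for the children $w$ of $v$, which have level $k$. The real-linear map $B_w$ has the eigenvectors $1$ and $\ii a_w$, with eigenvalues
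\[
\beta_k\qquad\text{and}\qquad b_w\cos^2\phi_w+\beta_k\sin^2\phi_w .
\]
Both exceed $2$. The map $\Phi(B_w)$ has the same eigenvectors. It therefore has the form in \eqref{eq:claim} with parameters $\beta_{k+1}$ and $\tilde b_w$, and the concavity of $\Phi$ gives $\tilde b_w\ge\Phi(b_w)$. Since $\dot T_w/T_w=3x_w-5x_v$, the equation at $w$ gives
\begin{equation}\label{eq:down}
x_w=(3+B_w)^{-1}(5x_v+y_w+R_w),
\end{equation}
and hence $\dot T_w/T_w=-\Phi(B_w)x_v+3(3+B_w)^{-1}(y_w+R_w)$. Now
\[
\frac{\dot S_v}{S_v}=\sum_w\varpi_w\frac{a_v}{a_w}\frac{\dot T_w}{T_w},\qquad\sum_w\varpi_w\frac{a_v}{a_w}=\sum_w\varpi_w=1 .
\]
This proves the identity in \eqref{eq:claim} at $v$, with $b_v=\sum\varpi_w\tilde b_w$ and
\[
\frac{R_v}{a_v}=\sum_w\varpi_wP_w\Big(\frac{y_w+R_w}{a_w}\Big),\qquad P_w=a_w^{-1}\circ3(3+B_w)^{-1}\circ a_w .
\]
The map $P_w$ has the eigenvectors $\ii$ and $1+\ii\tan\phi_w$, with eigenvalues in $(0,\frac35]$. For a small fixed $c>0$, all $P_w$ therefore have norm at most $\frac45$ with respect to $|\re\cdot|+c|\im\cdot|$. Thus $R_v$ is bounded uniformly in the level, and the claim follows.

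At the root, $(B_o-2)x_o=y_o+R_o$, so $|x_o|\lesssim(5/3)^n$ by \eqref{eq:iter}. In the basis $1,\ii$, the maps $5(3+B_w)^{-1}$ are upper triangular, with diagonal entries in $(0,1]$ and a bounded third entry. Any product of at most $n$ of them is $O(n)$. Iterating \eqref{eq:down} gives $\|x\|_\infty\lesssim n(5/3)^n+n^2$.
\end{proof}

\subsection{Existence of equilibria}

For a node of level $k$ we define, at $\sigma=\sigma^0$, the constants
\[
A_v=|T_v|,\qquad\kappa_v=3^{-k}|\zeta_v|A_v^{1/2},\qquad\rho_v=|\zeta_v/\zeta_{v'}|\quad(v\ne o).
\]
The definition of $T_v$ and the relation $A_v\eqsim A_{v'}$ give
\begin{equation}\label{eq:scales}
\kappa_o^2\eqsim3^{-n},\qquad\kappa_v^2\eqsim\rho_v^5,\qquad\rho_v^3\eqsim\kappa_{v'}^2,\qquad\kappa_v\eqsim\kappa_{v'}^{5/3}\eqsim\kappa_{v'}\rho_v .
\end{equation}
For large $n$ we thus have $\kappa_v\le\kappa_o$, and all $\rho_v$ are small. Put $\eta_v=\kappa_v\xi_v$, and let $\xi$ collect all $\xi_v$ and $\xi_*$. We work on a polydisc $\|\sigma-\sigma^0\|_\infty,\|\xi\|_\infty<c_0$ of small fixed radius, and set
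\[
\Delta=\kappa_o\|\xi\|_\infty+\kappa_o^2 .
\]

\begin{lemma}\label{lem:exp}
Let $v\ne o$ be a node of level $k$. Up to a holomorphic function independent of $(\sigma_v,\xi_v)$,
\[
\varsigma F=T_v+\sum_{w'=v}T_w-3\varsigma\,9^{k-1}\zeta_v^{-2}\eta_v^2+O(A_v\Delta),
\]
where the sum is omitted if $k=1$. For $v=o$ the same holds up to a holomorphic function independent of $(\sigma_o,\xi_o,\xi_*)$, with $\varsigma3^{n-1}\zeta_o^{-2}P(p+\xi_*)$ in place of the first term.
\end{lemma}

\begin{proof}
For a node $v\neq o$ let $\mu_m(v)$ be the mean of $(z-Z_v)^m$ over the leaves below $v$. Then $\mu_1=0$. From $\mu_2(v)=2\eta_v\zeta_v^2+\frac13\sum_{w'=v}\mu_2(w)$ we get $|\mu_2(v)|\lesssim\kappa_v\|\xi\|_\infty|\zeta_v|^2$. For $m=3,4,5$, expansion around the centroids of the children gives
\[
\mu_m(v)=\zeta_v^m\big(\mathbf 1_{m=3}+O(|\eta_v|+\max_{w'=v}\rho_w^2)\big),
\]
where the last term is absent on level $1$. Here $\rho_w^2\eqsim\kappa_{v'}^{20/9}\le\kappa_o^2$. Using \eqref{eq:scales}, we obtain
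\begin{equation}\label{eq:mu}
\mu_m(v)\zeta_{v'}^{-m}=\mathbf 1_{m=3}\,(\zeta_v/\zeta_{v'})^3+O(\rho_v^3\Delta),\qquad1\le m\le5 .
\end{equation}

For any node $v$, let $F_v$ be the part of \eqref{eq:F} coming from pairs of leaves whose last common ancestor is $v$. The points $p_j=\omega^j+\eta\omega^{-j}$ satisfy $p_{j+1}-p_{j-1}=\ii\sqrt3(\omega^j-\eta\omega^{-j})$, whence
\[
\sum_{i<j}(p_i-p_j)^{-2}=-3\eta^2+O(\eta^5),\qquad-4\sum_{i\ne j}(p_j-p_i)^{-5}=\tfrac49\omega^j+O(\eta)\quad\text{for each }j.
\]
Expand each term of $F_v$ to degree five around the centroids of the two children involved, and average over the leaves. By \eqref{eq:mu}, the terms of degrees one to five, other than the pure cubes, have relative size $O(\rho_w^3\Delta)$. The remainder has relative size $O(\rho_w^6)=O(\rho_w^3\kappa_o^2)$. Since $9^k|\zeta_v|^{-2}\rho_w^3\eqsim A_v$, we get
\begin{equation}\label{eq:Fv}
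\varsigma F_v=-3\varsigma\,9^{k-1}\zeta_v^{-2}\eta_v^2+\sum_{w'=v}T_w+O(A_v\Delta).
\end{equation}
Likewise, the pairs containing the satellite give $3^{n-1}\zeta_o^{-2}(P(p+\xi_*)+O(\Delta))$. This settles the case $v=o$.

For $v\ne o$, the variables $(\sigma_v,\xi_v)$ enter $F_v$ and $F_{v'}$, to which \eqref{eq:Fv} applies. The only other terms they enter are those joining a leaf below $v$ to a point not below $v'$. Fix such a point, at distance $R$ from $Z_v$, and expand around $Z_v$. The constant term is independent of $(\sigma_v,\xi_v)$. The rest is at most a constant times
\[
3^k\big(|\mu_2(v)|R^{-4}+|\zeta_v|^3R^{-5}\big)\lesssim3^{-k}A_v\big(\Delta\,|\zeta_{v'}/R|^4+|\zeta_{v'}/R|^5\big).
\]
The ancestor $s\ge1$ generations above $v'$ accounts for $O(3^{k+s})$ such points, and these satisfy $|\zeta_{v'}|/R\lesssim2^{-s}\rho_{v'}$. Here the satellite is counted with the root. Since $\rho_{v'}^5\lesssim\kappa_o^2$, the total is $O(A_v\Delta)$. If $v'=o$, only the satellite occurs, and we use $3^{-k}\eqsim\kappa_o^2$.
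\end{proof}

\begin{proposition}\label{prop:eq}
For large $n$, the function $\mathcal H$ has a critical point with the following properties. There is $\ell$ with $\log\ell\gtrsim n(5/3)^n$ such that, if $\bx$ denotes the displacement of $(\sigma,\xi)$ from this point and $|\bx|$ is less than a small constant, then:
\begin{itemize}
\item[(i)] The configuration is admissible, and its small triangles correspond to the nodes of level $1$. Velocities with $|\dot\bx|\le1$ are admissible and satisfy $|\dot\eta_v|\le\ell^{-1/3}$ on level $1$.
\item[(ii)] $\nabla\mathcal H=\mathsf H\bx+O(\ell^{-\beta+o(1)}|\bx|^2)$, where $\mathsf H$ is symmetric and $\|\mathsf H^{-1}\|\le\ell^{\beta+o(1)}$.
\end{itemize}
\end{proposition}

\begin{proof}
We use complex derivatives. Then $2\partial\re F=\partial F$, and $2\partial_{\sigma_v}(e^{-\beta s_v}h(\theta_v))=-S_v$ on level $1$. Lemma \ref{lem:exp} and Cauchy's estimates give, on a smaller polydisc,
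\begin{align}
2\partial_{\sigma_v}\mathcal H&=3T_v\big[\mathcal M_v(\sigma)+O(\|\xi\|_\infty^2+\kappa_o^2)\big],\label{eq:s}\\
2\partial_{\xi_v}\mathcal H&=\tilde T_v\big[\xi_v+O(\|\xi\|_\infty^2+\kappa_o)\big].\label{eq:x}
\end{align}
The error terms and the factors $\tilde T_v=\tilde T_v(\sigma)$ are holomorphic, and $|\tilde T_v|\eqsim A_v$. Equation \eqref{eq:x} includes $v=*$, with $A_*=A_o$, because $P'(p)=0\ne P''(p)$.

Cauchy's estimates along complex lines bound derivatives in the maximum norm with constants independent of the dimension. The error in \eqref{eq:x} is therefore a contraction on $\|\xi\|_\infty\le\kappa_o^{1/2}$. So \eqref{eq:x} vanishes along a holomorphic function $\xi(\sigma)=O(\kappa_o)$. Inserting it into \eqref{eq:s} leaves
\[
\mathcal M(\sigma)=\mathcal R(\sigma),\qquad\|\mathcal R\|_\infty+\|D\mathcal R\|\lesssim3^{-n}.
\]
Each $\mathcal M_v$ depends on at most five complex variables, and by Lemma \ref{lem:model} the Lipschitz constant of $D\mathcal M$ is bounded independently of $n$. Put $M_n=n(5/3)^n$. Then
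\[
M_n^2\,3^{-n}=n^2(25/27)^n\to0 .
\]
By Lemma \ref{lem:lin}, the map $\sigma\mapsto\sigma-D\mathcal M(\sigma^0)^{-1}(\mathcal M-\mathcal R)(\sigma)$ is a contraction of a ball of radius $CM_n3^{-n}$ around $\sigma^0$. Its fixed point gives a critical point of $\mathcal H$. Elimination of the $\xi$-block shows that the Jacobian of the brackets in \eqref{eq:s}--\eqref{eq:x} has an inverse of norm $O(M_n)$ there.

Let $\ell$ be the least value of $|\zeta_v|$ on level $1$ at $\sigma^0$. On this level $A_v\eqsim|\zeta_v|^{-\beta}$ and $\kappa_v^2\eqsim|\zeta_v|^{2-\beta}$, while \eqref{eq:scales} gives $\log(1/\kappa_v)\gtrsim n(5/3)^n$. Hence $\log\ell\gtrsim n(5/3)^n$, and $C^n=\ell^{o(1)}$ for every fixed $C$. Any two of the $A_v$ differ by a factor at most $C^n$, so all of them are $\ell^{-\beta+o(1)}$. Statement (ii) now follows from \eqref{eq:s}--\eqref{eq:x}, since the brackets are bounded in $C^{1,1}$.

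On level $1$ we have $|\zeta_v|=\ell^{1+o(1)}$ and $|\zeta_{v'}|^5\eqsim|\zeta_v|^{3+\beta}$, and also $\kappa_v\le\ell^{-1/3}$ because $\beta>\frac{14}5$. Two leaves with last common ancestor $v$ have distance comparable to $|\zeta_v|$ and relative velocity $O(|\zeta_v|)$. The same holds with $v=o$ for a leaf and the satellite. This proves (i).
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:large}}

A rotation by $\frac\pi2$ changes the sign of $F$. By Lemma \ref{lem:A2}, the function $\re F+\sum|\zeta_v|^{-\beta}g(\theta_v)$, summed over level $1$, therefore equals $\pm\mathcal H$ for suitable $h$ and $\varsigma$, possibly after such a rotation. We use the coordinates $\bx$ of Proposition \ref{prop:eq} and absorb the factor $\pm\frac{q^2}{2\pi}$ into $\mathsf H$. By part (i) of that proposition, replacing $W$ by $|\zeta_v|^{-\beta}g(\theta_v)$ changes the gradient by $O(\ell^{-\beta-1/3+o(1)})$.

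Let $D^\pm$ be the closed balls of radius $\ell^{-\delta/2}$ in the positive and negative spectral subspaces of $\mathsf H$, and let
\[
\mathcal N=D^+\times D^-\times\mathcal B^N .
\]
At points of $\mathcal N$ with $\nabla_{\mathcal B}\mathcal J=0$, Propositions \ref{prop:force} and \ref{prop:eq} give $\nabla_\bx\mathcal J=\mathsf H\bx+O(\ell^{-\beta-\delta+o(1)})$. Hence
\begin{equation}\label{eq:pos}
\nabla_\bx\mathcal J\cdot\mathsf H\bx>0\qquad\text{if }\nabla_{\mathcal B}\mathcal J=0\text{ and }|\bx|\ge\tfrac12\ell^{-\delta/2}.
\end{equation}

Suppose that $\mathcal J$ has no critical point in $\mathcal N$. Let $0\le\chi(\bx)\le1$ be smooth, equal to $0$ for $|\bx|\le\frac12\ell^{-\delta/2}$ and to $1$ for $|\bx|\ge\frac34\ell^{-\delta/2}$. Put $V=\chi\mathsf H\bx+(1-\chi)\nabla_\bx\mathcal J$. By \eqref{eq:pos}, $\nabla_\bx\mathcal J\cdot V>0$ wherever $\nabla_{\mathcal B}\mathcal J=0$. Since $\mathcal N$ is compact, there is $a>0$ such that $|\nabla_{\mathcal B}\mathcal J|^2+a\nabla_\bx\mathcal J\cdot V$ has a positive minimum on $\mathcal N$. Thus $\mathcal J$ decreases at a definite rate along the flow of $(-aV,-\nabla_{\mathcal B}\mathcal J)$, and every orbit leaves $\mathcal N$.

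Recall that $\partial_{t_i}\mathcal J=\nabla e(t_i)+O(\ell^{-2+})$. By \eqref{eq:faces} and the definition of $V$, the vector field points strictly inwards on the faces given by $\partial D^+$ and by $\tau_i\in\partial\Sigma_0$. It points strictly outwards on the faces given by $\partial D^-$ and by $r_i=1\pm r_0$. The exit point is therefore continuous, and it retracts $\mathcal N$ onto the union of the latter faces. Fix the components in $D^+$ and $\Sigma_0^N$, apply this retraction, and project onto the remaining components. We obtain a retraction of the convex body $D^-\times[1-r_0,1+r_0]^N$ onto its boundary, which contradicts Brouwer's theorem.

So $\mathcal J$ has a critical point in $\mathcal N$. As $\mathcal J$ is invariant under common translations of the $z_i$, all $\partial_{z_i}\mathcal J$ vanish there. By Proposition \ref{prop:force}, all $\lambda_i$ vanish, so $U_n:=u$ solves \eqref{eq:main}. The same proposition and Lemma \ref{lem:multi} show that $U_n$ is within $O(N\ell^{-\delta})=o(1)$ in $X$ of a sum of members of $\mathcal Q$ translated to the points $z_i$. Their mutual distances are $\gtrsim\ell$, and so exceed $\exp((5/3)^n)$ for large $n$. Finally, Lemma \ref{lem:poho} gives $\int U_n^2=2\gamma\mathcal J=Nq+o(1)$. \hfill$\square$

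\subsubsection*{Proof of Theorem \ref{thm:inf}}

Let $\alpha\ne2$, and suppose that there are only finitely many lump solutions modulo translations. The translates of a nonzero function form a closed subset of $X$, so every ground state is isolated. Theorem \ref{thm:large} then provides lump solutions of unbounded mass, a contradiction.

For $\alpha=2$, the rational solutions of \cite{PS,GaPS} recalled in the introduction lie in $L^2\cap L^\infty$. They therefore satisfy $u=Ku^2\in X$. Their leading terms at infinity are $6k(k+1)(y^2-x^2)/|z|^4$, so no two are translates of each other. \hfill$\square$

\appendix
\section{Auxiliary results}

Let $\mathbf K=\mathrm{p.v.}\,K_0+\frac12\delta_0$ be the distribution with Fourier transform $\xi_1^2/|\xi|^2$. For distinct points $z_1,z_2,z_3$ put
\[
\Upsilon(z_1,z_2,z_3)=\int\prod_j\mathbf K(\cdot-z_j).
\]
The singular supports are disjoint, so $\Upsilon$ is well defined, smooth and homogeneous of degree $-4$. We also put
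\[
\Psi(re^{\ii\theta})=\frac{1+2\cos2\theta-2\cos6\theta}{16\pi^2r^4}.
\]
From $K_0^2=(z^{-2}+\bar z^{-2})^2/(16\pi^2)$ one checks that $(\partial_x^2+\partial_y^2)\Psi=\partial_x^2(K_0^2)$ for $z\neq0$.

\begin{lemma}[Terms of order four]\label{lem:A1}
Let $\alpha>2$, let $Q$ be a ground state, and let $\varrho_0=Q^2*Q^2(-\cdot)$.
\begin{itemize}
\item[(a)] For some $c\in\C$, $\nabla(K*\varrho_0)=\nabla\big(q^2K_0+2q^3\Psi+\re(cz^{-4})\big)+O(|z|^{-5-\delta})$ as $|z|\to\infty$.
\item[(b)] If all $|z_i-z_j|$ are comparable to $R\to\infty$, then $\nabla_\bz\int\prod_jQ(\cdot-z_j)=q^3\nabla\Upsilon+O(R^{-6}\log R)$.
\item[(c)] $\Upsilon(\zeta,\zeta\omega,\zeta\bar\omega)=-(1+2\cos6\theta)/(96\pi^2|\zeta|^4)$, where $\theta=\arg\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and radial, equal to $0$ near the origin and to $1$ for $|z|\ge1$. By Lemma \ref{lem:Y}(iii), $Q-q\chi K_0\in Y_3$. Each of the distributions $T=K-\mathbf K$ and $T=Q-q\mathbf K$ has order at most one and is $O(|z|^{-3})$ at infinity. Its Fourier transform tends to zero at the origin, so $\langle T,1\rangle=0$. Consequently
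\begin{equation}\label{eq:T}
|\langle T,f\rangle|\lesssim R^{-1}\log R\qquad\text{if }|f|+R|\nabla f|\le1,\quad R\ge2 .
\end{equation}

For (b), use a partition of unity at scale $R$, consisting of three discs around the $z_j$ and an exterior part. In the exterior part replace each $Q$ by $qK_0$. In the disc around $z_j$, integrate by parts so that the $j$th factor is not differentiated. Replace the other two factors by $qK_0$, and then the $j$th by $q\mathbf K$, using \eqref{eq:T}. Each replacement costs $O(R^{-6}\log R)$.

For (a), put $R=|z|$ and $\varrho_1=\chi K_0^2$, so that $Q^2-q^2\varrho_1\in Y_5$. Splitting the convolution defining $\varrho_0$ in the same way gives $\varrho_0=2q^3\varrho_1+\varrho_2$, with $\varrho_2\in Y_5$ even. The proof of Lemma \ref{lem:Y}(iii), with one more Taylor term, shows that for some $c'\in\C$
\[
\nabla(K*\varrho_2)=\nabla\Big(K_0\int\varrho_2+\re(c'z^{-4})\Big)+O(R^{-6+\e}+R^{-3-\alpha}).
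\]
Next, split $\varrho_1$ with the cutoff $\chi_R$ from the proof of Lemma \ref{lem:Y}. Lemma \ref{lem:K} for the inner part and \eqref{eq:T} for the outer part give $\nabla((K-\mathbf K)*\varrho_1)=O(R^{-3-\alpha}+R^{-6}\log R)$. Finally, $\mathbf K*\varrho_1-\Psi-K_0\int\varrho_1$ is even, harmonic for $|z|>1$, and $o(R^{-2})$. It therefore equals $\re(c''z^{-4})+O(R^{-6})$, and this expansion may be differentiated. This proves (a).

For (c), let $z_j=\zeta\omega^j$. The Dirac masses contribute
\[
\frac12\sum_i\prod_{j\ne i}K_0(z_i-z_j)=-\frac1{96\pi^2|\zeta|^4}.
\]
With $f_j=(z-z_j)^{-2}$ we have $\prod\re f_j=\frac14\re\big(\prod f_j+\sum\bar f_jf_{j+1}f_{j-1}\big)$. The last sum is multiplied by $\omega$ under $z\mapsto\omega z$, so its principal value integral vanishes. By Stokes' theorem,
\[
\mathrm{p.v.}\!\int\frac{\mathrm dx\,\mathrm dy}{(z^3-\zeta^3)^2}=-\pi\sum_j\bar z_j\operatorname*{Res}_{z=z_j}\frac1{(z^3-\zeta^3)^2}=\frac{2\pi}3\bar\zeta\zeta^{-5}.
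\]
Multiplying the real part by $\frac14(-2\pi)^{-3}$ gives the remaining term in (c).
\end{proof}

\begin{lemma}[Properties of $g$]\label{lem:A2}
For $\alpha>\frac45$, $\alpha\ne2$, one of the functions $g$, $-g$, $-g(\cdot+\frac\pi2)$ satisfies \eqref{eq:H}.
\end{lemma}

\begin{proof}
We drop the positive prefactors in \eqref{eq:g1} and \eqref{eq:g2}. Suppose that $h(0)>0$, that $h$ has a first positive zero $\theta_*<\frac\pi6$, and that $h''<-2\beta h$ on $[0,\theta_*)$. Then $h'(\theta_*)<0$, and \eqref{eq:H} holds with $\theta_1$ slightly less than $\theta_*$. This observation covers the first two cases.

\emph{Case $\alpha>2$.} Take $h=-g=\cos6\theta-(1-\frac2\alpha)$. Then $h(0)>0>h(\frac\pi{12})$ and $h''<-36h$.

\emph{Case $2.9\le\beta<4$.} Take $h=g$. The function $s\sin\frac{\pi s}6$ is log-concave on $(0,6)$. From its values at $2.9$, $4$ and $4.9$, it exceeds $2.89$ on $[2.9,4]$ and is less than $2.67$ on $[4.9,6)$. Thus $h(0)=C_\nu-C_\beta>0>h(\frac\pi{2\nu})$. On $[0,\frac\pi{2\nu}]$ we have
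\[
h''=-\nu^2h-(\nu^2-\beta^2)C_\beta\cos\beta\theta<-\nu^2h,
\]
and $\nu^2>2\beta$.

\emph{Case $2.8<\beta<2.9$.} Take $h=-g(\cdot+\frac\pi2)$ and $\theta_1=\frac\pi{15}$. For $0\le\theta\le\theta_1$ put $\psi=\frac\pi6-\theta\in[\frac\pi{10},\frac\pi6]$. Then $\beta\psi<\frac\pi2$, $\nu\psi<\pi$, and
\[
h=C_\beta\cos\beta\psi-C_\nu\cos\nu\psi,\qquad h''+2\beta h=(\nu^2-2\beta)C_\nu\cos\nu\psi-\beta(\beta-2)C_\beta\cos\beta\psi .
\]
If $\nu\psi\ge\frac\pi2$, both expressions have the required signs. Otherwise $0.48\pi<\nu\psi<\frac\pi2$ and $\beta\psi<0.3\pi$. Since $\sin\frac{\pi\nu}6>0.54$, we then have
\[
C_\nu\cos\nu\psi<\frac{0.063}{4.8\cdot0.54}<0.025,\qquad\beta C_\beta\cos\beta\psi>0.587,\qquad\nu^2-2\beta<18.21 .
\]
Hence $h>0.2-0.025>0$ and $h''+2\beta h<18.21\cdot0.025-0.8\cdot0.587<0$. Finally, at $\theta=\theta_1$,
\[
\beta h\le\frac{\cos50.4^\circ}{\sin84^\circ}<0.645,\qquad-h'\ge\frac{\sin86.4^\circ}{\sin36^\circ}-\frac{\sin52.2^\circ}{\sin84^\circ}>0.9,\qquad\tan3\theta_1>0.72 .
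\]
As $0.9\cdot0.72>0.645$, the last inequality in \eqref{eq:H} holds as well.
\end{proof}

\end{document}
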